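\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}

\numberwithin{equation}{section}

\title[A short proof of stability for the Boussinesq equations]{A short proof of asymptotic stability for the 2D Boussinesq equations without thermal conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Dong and Sun on the stability of the linearly stratified rest state of the viscous, non-conducting Boussinesq equations in the strip $\R\times(0,1)$. All the decay rates are read off from a pointwise bound on the Fourier transform of the solution, and the continuity argument involves a single quantity, the size of the nonlinear term. The hypotheses are slightly weaker than the original ones.
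\end{abstract}

\maketitle

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy. When heat conduction is neglected, the two dimensional system is
\begin{equation}\label{bous}
\left\{
\begin{aligned}
&\p_t\bv+\bv\cdot\nabla\bv-\nu\Delta\bv+\nabla p=\vartheta\mathbf{e}_2,\qquad \nabla\cdot\bv=0,\\
&\p_t\vartheta+\bv\cdot\nabla\vartheta=0,
\end{aligned}
\right.
\end{equation}
with velocity $\bv$, pressure $p$, temperature $\vartheta$, viscosity $\nu>0$ and $\mathbf{e}_2=(0,1)$.

Global regularity for \eqref{bous} in the plane is due to Chae \cite{Ch} and to Hou and Li \cite{HL}. The long time behavior was studied by Doering et al.\ \cite{DWZZ} in bounded domains and by Tao et al.\ \cite{TWZZ} on the torus. In horizontally periodic channels, convergence to a stratified state was proved at low regularity by Jang and Kim \cite{JK} for slip walls and by Park \cite{Pa} for no-slip walls. In the infinite strip the perturbation itself tends to zero, at rates set by the low horizontal frequencies. This is the theorem of Dong and Sun \cite{DS}; see \cite{DS3} for three dimensions and \cite{LW} for a recent comparison of the known results. We know of no other proof of that theorem, and our purpose is to give a short one.

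Let $\Omega=\R\times(0,1)$, with coordinates $\mathbf{x}=(x,y)$, and impose the slip conditions $v_2=\nabla\times\bv=0$ on $\p\Omega$. The rest state under study is $\bv=0$, $\vartheta=y$, $p=y^2/2$. In terms of $\bu=\bv$, $\theta=\vartheta-y$ and $\omega=\p_1u_2-\p_2u_1$, the problem is
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\p_t\omega-\nu\Delta\omega+\bu\cdot\nabla\omega=\p_1\theta,\\
&\p_t\theta+\bu\cdot\nabla\theta=-u_2,\\
&\bu=(\p_2,-\p_1)(-\Delta)^{-1}\omega,
\end{aligned}
\right.
\end{equation}
where $(-\Delta)^{-1}$ is taken with the Dirichlet condition, and
\begin{equation}\label{data}
(\omega,\theta)|_{t=0}=(\omega_0,\theta_0),\qquad \omega|_{\p\Omega}=0.
\end{equation}
As in \cite{CCL,DS}, the data are taken in the spaces
\[
\mathfrak{D}^n=\{f\in H^n(\Omega):\ \p_2^jf|_{\p\Omega}=0\text{ for all even }j\text{ with }0\le j<n\}.
\]
The result is the following.

\begin{Theorem}\label{thm}
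Let $m>26$ be an integer, $\omega_0\in\mathfrak{D}^m\cap W^{5,1}$ and $\theta_0\in\mathfrak{D}^{m+1}\cap W^{6,1}$. There is $\epsilon_0=\epsilon_0(\nu,m)>0$ such that, whenever
\[
\epsilon:=\|\omega_0\|_{H^m}+\|\omega_0\|_{W^{5,1}}+\|\theta_0\|_{H^{m+1}}+\|\theta_0\|_{W^{6,1}}\le\epsilon_0,
\]
problem \eqref{main}--\eqref{data} has a unique global classical solution $(\omega,\theta)\in C([0,\infty);H^m\times H^{m+1})$. It takes values in $\mathfrak{D}^m\times\mathfrak{D}^{m+1}$, and for $t\ge0$
\begin{equation}\label{rates}
\begin{aligned}
\|\theta(t)\|_{H^4}&\ls\epsilon\jt^{-1/4},\\
\|\p_1\theta(t)\|_{H^2}+\|\omega(t)\|_{H^2}&\ls\epsilon\jt^{-3/4},\\
\|\p_{11}\theta(t)\|_{L^2}+\|\p_1\omega(t)\|_{L^2}&\ls\epsilon\jt^{-5/4},\\
\|\theta(t)\|_{L^\infty}+\|\p_2\theta(t)\|_{L^\infty}&\ls\epsilon\jt^{-1/2},\\
\|\p_1\theta(t)\|_{L^\infty}+\|\omega(t)\|_{L^\infty}+\|\bu(t)\|_{W^{1,\infty}}&\ls\epsilon\jt^{-1}.
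\end{aligned}
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.1]{DS}, where $m>32$ and $\theta_0$ is also small in $W^{8,1}$. The remaining velocity estimates of \cite[Remark 1.2]{DS} follow from \eqref{rates}, \eqref{biot} and $\p_1u_1=-\p_2u_2$.
\end{Remark}

The rates have a simple explanation. Buoyancy and viscosity damp the Fourier mode $\zeta=(\xi,\pi k)$ at a rate at least of order $\lambda^2$, where $\lambda=\xi/|\zeta|^2$. Every norm in \eqref{rates} is bounded by a moment in $\lambda$ of $|\zeta|^6\widehat\theta$ or $|\zeta|^4\widehat\omega$, always with respect to the same measure $|\zeta|^{-4}\dd\zeta$. The inversion $\zeta\mapsto\zeta/|\zeta|^2$ of the plane turns this measure into area and $\lambda$ into a Cartesian coordinate. The five rates are therefore those of the one dimensional heat equation, and they can be proved together.

The proof in \cite{DS} passes to an equation of second order in time for $\theta$. It estimates the solution operators through their characteristic roots, in two ranges of $\nu$ and up to four frequency regions, and then propagates eighteen weighted norms, three of them for time derivatives. We keep the first order system, treat all frequencies and viscosities with one quadratic form, and run the continuity argument on the nonlinear term alone. We retain from \cite{DS}, and prove again below, the slowly growing energy bound, the splitting $\bu\cdot\nabla\theta=u_1\p_1\theta+u_2\p_2\theta$, and the interpolation between low and high norms. The quadratic form is an instance of the energy method in Fourier space of Umeda, Kawashima and Shizuta \cite{UKS}. Beyond basic analysis, the only result quoted is the classical commutator inequality \eqref{comm}.

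\medskip
{\bf Notation.} We write $\jt=1+t$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. The constant implied by $\ls$ depends only on $\nu$ and $m$. Convolution in time is $(F*G)(t)=\int_0^tF(t-\tau)G(\tau)\dd\tau$. Since $m>26$, we can fix $a=a(m)$ with
\begin{equation}\label{adef}
\frac54<a<\frac32(1-\delta),\qquad\text{where }\delta=\frac4{m-2}.
\end{equation}

\section{Preliminaries}

We extend $\omega$ and $\theta$ as odd functions of $y$ to the cylinder $\Cy=\R\times(\R/2\mathbb{Z})$. Normal derivatives of odd order then match across $y=0$ and $y=1$, and those of even order match exactly when they vanish. Hence $\mathfrak{D}^n$ is identified with the odd functions in $H^n(\Cy)$, and the norms of the data change only by constant factors. From now on we work on $\Cy$ unless stated otherwise.

Let $\widehat f(\zeta)=\int_\Cy fe^{-i\zeta\cdot\mathbf{x}}\dd\mathbf{x}$ for $\zeta=(\xi,\pi k)\in\R\times\pi\mathbb{Z}$. The transform of an odd function is supported in $\widehat\Omega=\{k\ne0\}$. On this set we put
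\[
r=|\zeta|\ge\pi,\qquad\lambda=\frac{\xi}{r^2}\in[-1,1],\qquad{\rm d}\sigma=r^{-4}\dd\zeta,
\]
where ${\rm d}\zeta$ stands for integration in $\xi$ and summation in $k$. The operator $(-\Delta)^{-1}$ has symbol $r^{-2}$, so $|\widehat\bu|=|\widehat\omega|/r$ and $\widehat{u_2}=-i\lambda\widehat\omega$. In particular,
\begin{equation}\label{biot}
\|\bu\|_{H^{n+1}}\ls\|\omega\|_{H^n},\qquad\|u_2\|_{H^2}\ls\|\p_1\omega\|_{L^2}.
\end{equation}
Data and nonlinear terms will be measured by
\[
[f]_n=\operatorname*{ess\,sup}_{\widehat\Omega}\ r^n|\widehat f|.
\]

\begin{Lemma}\label{calculus}
Let $1\le n\le m+2$ and $|\alpha|\le n$. For functions on $\Cy$,
\begin{gather}
[f]_n\ls\|f\|_{W^{n,1}},\qquad[fg]_n\ls\|f\|_{H^n}\|g\|_{H^n},\label{prod}\\
\|\p^\alpha(fg)-f\p^\alpha g\|_{L^2}\ls\|f\|_{W^{1,\infty}}\|g\|_{H^{n-1}}+\|f\|_{H^n}\|g\|_{L^\infty}.\label{comm}
\end{gather}
\end{Lemma}

\begin{proof}
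The first bound follows from $r^n|\widehat f|\ls|\widehat{\p_1^nf}|+|\widehat{\p_2^nf}|$. It implies the second by the Leibniz rule and the Cauchy--Schwarz inequality. On $\R^2$, \eqref{comm} is the usual commutator inequality \cite[Lemma 3.4]{MB}. To obtain it on $\Cy$, apply it to $\chi f$ and $\chi g$, where $\chi(y)$ is a smooth cutoff equal to $1$ on $[-1,1]$.
\end{proof}

All time decay will be expressed through the function
\[
K_\lambda(t)=(1+\lambda^2t)^{-a}.
\]
Note that $K_1(t)=\jt^{-a}$.

\begin{Lemma}\label{kernel}
Uniformly in $|\lambda|\le1$,
\begin{equation}\label{conv}
K_\lambda*K_1\ls K_\lambda.
\end{equation}
If $j\in\{0,1,2\}$, $q\in\{1,2\}$ and $j+\frac1q\le\frac52$, then
\begin{equation}\label{moment}
\|\lambda^jK_\lambda(t)\|_{L^q(\sigma)}\ls\jt^{-\frac j2-\frac1{2q}}.
\end{equation}
In particular, taking $j=t=0$, the measure $\sigma$ is finite.
\end{Lemma}

\begin{proof}
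Raise the inequality $1+\lambda^2t\le(1+\lambda^2(t-\tau))+\lambda^2(1+\tau)$ to the power $a$ and use $|\lambda|^{2a}\le\lambda^2$. This gives
\[
K_\lambda(t-\tau)K_1(\tau)\le2^aK_\lambda(t)\bigl(K_1(\tau)+\lambda^2K_\lambda(t-\tau)\bigr).
\]
Each term in the last bracket has integral at most $1/(a-1)$ over $0\le\tau\le t$, which proves \eqref{conv}.

For \eqref{moment} we have to integrate $|\lambda|^{jq}(1+\lambda^2t)^{-aq}r^{-4}$, an expression defined for all $\zeta\in\R^2\setminus\{0\}$. Replacing $\pi k$ by any $\eta$ with $\pi|k|\le|\eta|\le\pi(|k|+1)$ multiplies $r$ by a number in $[1,2]$, so it changes this expression by a factor bounded above and below. The sum in $k$ may thus be replaced by an integral over $|\eta|\ge\pi$. Now substitute $z=\zeta/|\zeta|^2$, for which $z_1=\lambda$ and ${\rm d}z=r^{-4}\dd\xi\dd\eta$:
\[
\|\lambda^jK_\lambda(t)\|_{L^q(\sigma)}^q\ls\int_{|z|\le1}\frac{|z_1|^{jq}\dd z}{(1+tz_1^2)^{aq}}
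\ls\int_0^1\frac{s^{jq}\dd s}{(1+ts^2)^{aq}}\ls\jt^{-\frac{jq+1}2}.
\]
The last step follows by scaling, because $jq+1<2aq$.
\end{proof}

\section{Decay estimates for the linearized equations}

This section concerns odd solutions of
\begin{equation}\label{lin}
\p_t\omega-\nu\Delta\omega=\p_1\theta+f,\qquad\p_t\theta=-u_2+g,
\end{equation}
with $\bu$ as in \eqref{main}. Set $X=-ir^4\widehat\omega$, $Y=r^6\widehat\theta$ and $V=(rX,Y)$. Then \eqref{lin} becomes
\begin{equation}\label{ode}
\p_tV=AV+\begin{pmatrix}-ir^5\widehat f\\ r^6\widehat g\end{pmatrix},\qquad
A=\begin{pmatrix}-\nu r^2&\lambda r\\-\lambda r&0\end{pmatrix}.
\end{equation}

\subsection{Decay rate of a single mode}

\begin{Lemma}\label{mode}
Let $\kappa=\min\{\nu,1/\nu\}$. Then $|e^{tA}|\le2e^{-\kappa\lambda^2t/4}$ for all $\zeta\in\widehat\Omega$ and $t\ge0$.
\end{Lemma}

\begin{proof}
Since $A$ is real, it suffices to consider real solutions of $V'=AV$. The form
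\[
Q=|V|^2-2\kappa\frac\lambda rV_1V_2
\]
lies between $\frac12|V|^2$ and $2|V|^2$, and
\[
\tfrac12Q'=-(\nu r^2-\kappa\lambda^2)V_1^2+\kappa\nu\lambda rV_1V_2-\kappa\lambda^2V_2^2.
\]
As $\kappa\nu\le1$, the middle term is at most $\frac12\nu r^2V_1^2+\frac12\kappa\lambda^2V_2^2$. As $\nu r^2\ge3\kappa\lambda^2$, we obtain $Q'\le-\kappa\lambda^2|V|^2\le-\frac12\kappa\lambda^2Q$, and the claim follows.
\end{proof}

\subsection{Decay rates of temperature and vorticity}

\begin{Lemma}\label{linear}
Let $(\omega,\theta)\in C^1([0,T];H^2)$ be an odd solution of \eqref{lin} with
\[
[\omega(0)]_5+[\theta(0)]_6\ls\epsilon,\qquad[f(t)]_5+[g(t)]_6\le\epsilon\jt^{-a}\quad(0\le t\le T).
\]
Then for every $t\in[0,T]$, almost everywhere on $\widehat\Omega$,
\begin{equation}\label{pointwise}
|Y|\ls\epsilon K_\lambda,\qquad|X|\ls\epsilon\bigl(|\lambda|K_\lambda+K_1\bigr),
\end{equation}
and all the estimates \eqref{rates} hold on $[0,T]$.
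\end{Lemma}

\begin{proof}
Lemma \ref{mode} gives $|e^{tA}|\ls K_\lambda(t)$. By Duhamel's formula for \eqref{ode} and by \eqref{conv},
\[
|Y|\le|V|\ls\epsilon(K_\lambda+K_\lambda*K_1)\ls\epsilon K_\lambda.
\]
The first row of \eqref{ode} reads $\p_tX+\nu r^2X=\lambda Y-ir^4\widehat f$, and $e^{-\nu r^2t}\ls K_1(t)$. Using \eqref{conv} again,
\[
|X|\ls\epsilon K_1+\epsilon K_1*(|\lambda|K_\lambda+K_1)\ls\epsilon(|\lambda|K_\lambda+K_1).
\]
This proves \eqref{pointwise}.

Write $\|\cdot\|_q$ for the norm of $L^q(\sigma)$. Since $\xi=\lambda r^2$ and $r\ge\pi$, Plancherel's theorem and Fourier inversion give
\begin{align*}
\|\theta\|_{H^4}&\ls\|Y\|_2,\\
\|\p_1\theta\|_{H^2}+\|\omega\|_{H^2}&\ls\|\lambda Y\|_2+\|X\|_2,\\
\|\p_{11}\theta\|_{L^2}+\|\p_1\omega\|_{L^2}&\ls\|\lambda^2Y\|_2+\|\lambda X\|_2,\\
\|\theta\|_{L^\infty}+\|\p_2\theta\|_{L^\infty}&\ls\|Y\|_1,\\
\|\p_1\theta\|_{L^\infty}+\|\omega\|_{L^\infty}+\|\bu\|_{W^{1,\infty}}&\ls\|\lambda Y\|_1+\|X\|_1.
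\end{align*}
Insert \eqref{pointwise}. The term $K_1$ contributes at most a multiple of $\epsilon\jt^{-5/4}$, because $\sigma$ is finite. For the other terms apply \eqref{moment} with $(j,q)=(0,2)$, $(1,2)$, $(2,2)$, $(0,1)$, $(1,1)$, in this order. The result is \eqref{rates}.
\end{proof}

\section{Nonlinear stability}

Let the data be as in Theorem \ref{thm}. For existence we may assume $0<\epsilon\le1$. We prove the estimates for Friedrichs approximations, so that no separate local existence theory is needed.

\subsection{Approximate solutions}

For $R\ge\pi$, let $P_R$ be the Fourier projection onto $|\zeta|\le R$. Consider \eqref{lin} with
\begin{equation}\label{approx}
f=-P_R(\bu\cdot\nabla\omega),\quad g=-P_R(\bu\cdot\nabla\theta),\quad(\omega,\theta)|_{t=0}=P_R(\omega_0,\theta_0).
\end{equation}
If $\omega$ is odd, then $u_1$ is even and $u_2$ is odd, so $\bu\cdot\nabla$ preserves oddness. The problem is therefore an ordinary differential equation, with bounded linear and bilinear terms, for a pair of real odd functions in $P_RL^2$. On this space all $H^n$ norms are equivalent. There is a unique $C^1$ solution on a maximal interval $[0,T_R)$, and its norm blows up at $T_R$ if $T_R<\infty$.

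\subsection{Decay estimates for the nonlinear equations}

For this solution define
\[
E=\sum_{|\alpha|\le m}\bigl(\|\p^\alpha\omega\|_{L^2}^2+\|\nabla\p^\alpha\theta\|_{L^2}^2\bigr).
\]
Since $r\ge\pi$, it is comparable to $\|\omega\|_{H^m}^2+\|\theta\|_{H^{m+1}}^2$. No constant below depends on $R$. The first lemma is the energy inequality behind \cite[Lemma 4.1]{DS}.

\begin{Lemma}\label{energy}
On $[0,T_R)$ one has $E'\ls\bigl(\|\bu\|_{W^{1,\infty}}+\|\theta\|_{L^\infty}^2\bigr)E$.
\end{Lemma}

\begin{proof}
When $E$ is differentiated, the orthogonal projection $P_R$ drops out. The linear coupling terms cancel, because $\Delta u_2=\p_1\omega$:
\[
\langle\p_1\p^\alpha\theta,\p^\alpha\omega\rangle-\langle\nabla\p^\alpha u_2,\nabla\p^\alpha\theta\rangle
=\langle\p_1\p^\alpha\theta,\p^\alpha\omega\rangle+\langle\p_1\p^\alpha\omega,\p^\alpha\theta\rangle=0.
\]
For $|\beta|\le n$, incompressibility, \eqref{comm} and \eqref{biot} give
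\begin{align*}
|\langle\p^\beta(\bu\cdot\nabla h),\p^\beta h\rangle|
&=\Bigl|\sum_{i=1}^2\langle\p^\beta\p_i(u_ih)-u_i\p^\beta\p_ih,\p^\beta h\rangle\Bigr|\\
&\ls\bigl(\|\bu\|_{W^{1,\infty}}\|h\|_{H^n}+\|\omega\|_{H^n}\|h\|_{L^\infty}\bigr)\|h\|_{H^n}.
\end{align*}
Take $(h,n)=(\omega,m)$ and $(h,n)=(\theta,m+1)$. Since $\|\omega\|_{L^\infty}\ls\|\bu\|_{W^{1,\infty}}$ and $\|\omega\|_{H^{m+1}}\ls\|\nabla\omega\|_{H^m}$, we find
\[
E'+2\nu\|\nabla\omega\|_{H^m}^2\ls\|\bu\|_{W^{1,\infty}}E+\|\nabla\omega\|_{H^m}\|\theta\|_{L^\infty}E^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{boot}
If $\epsilon_0(\nu,m)$ is small enough, then $T_R=\infty$, the estimates \eqref{rates} hold, and $E(t)\ls\epsilon^2\jt^{C_1\epsilon}$ with $C_1=C_1(\nu,m)$.
\end{Lemma}

\begin{proof}
For $2\le n\le m$ let
\[
N_n=[\bu\cdot\nabla\omega]_{n-1}+[\bu\cdot\nabla\theta]_n.
\]
Write $\bu\cdot\nabla\omega=\nabla\cdot(\bu\omega)$ and $\bu\cdot\nabla\theta=u_1\p_1\theta+u_2\p_2\theta$. Then \eqref{prod} gives
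\begin{equation}\label{Nn}
N_n\ls\|\bu\|_{H^n}\bigl(\|\omega\|_{H^n}+\|\p_1\theta\|_{H^n}\bigr)+\|u_2\|_{H^n}\|\p_2\theta\|_{H^n}.
\end{equation}
By \eqref{prod} and bilinearity, $N_6$ is continuous in $t$. Also $N_6(0)\ls\epsilon^2$, so $N_6(0)<\epsilon$ if $\epsilon_0$ is small. Suppose that, for some $T<T_R$,
\begin{equation}\label{hyp}
N_6(t)\le\epsilon\jt^{-a}\qquad(0\le t\le T).
\end{equation}

The projection $P_R$ does not increase $[\,\cdot\,]_n$, and $[\omega_0]_5+[\theta_0]_6\ls\epsilon$ by \eqref{prod}. Hence Lemma \ref{linear} applies, and \eqref{rates} holds on $[0,T]$. Lemma \ref{energy} then gives $E'\le C_1\epsilon\jt^{-1}E$, so that $E\ls\epsilon^2\jt^{C_1\epsilon}$.

We insert these bounds and \eqref{biot} into \eqref{Nn}. For $n=2$ the two products decay with exponents $\frac34+\frac34$ and $\frac54+\frac14$. Thus
\[
N_2\ls\epsilon^2\jt^{-3/2},\qquad N_m\ls E\ls\epsilon^2\jt^{C_1\epsilon}.
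\]
Since $6=2(1-\delta)+m\delta$, the definition of $[\,\cdot\,]_n$ yields
\[
N_6\le2N_2^{1-\delta}N_m^\delta\le C_2\epsilon^2\jt^{-\frac32(1-\delta)+C_1\epsilon},
\]
with $C_2=C_2(\nu,m)$. By \eqref{adef} we may require $C_1\epsilon_0\le\frac32(1-\delta)-a$ and $C_2\epsilon_0\le\frac12$. Then \eqref{hyp} holds with $\epsilon/2$ in place of $\epsilon$. By continuity, \eqref{hyp} and its consequences hold on all of $[0,T_R)$. The bound on $E$ excludes blow-up, so $T_R=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Fix $T<\infty$. Let $U=(\omega,\theta)$ and $U^*=(\omega^*,\theta^*)$ belong to $C([0,T];H^3(\Omega))$, with $\omega=\omega^*=0$ on $\p\Omega$. Suppose that they solve \eqref{main} up to additive errors $F,F^*\in C([0,T];L^2)$. Marking differences by a tilde, we have
\[
\p_t\widetilde U+\bu\cdot\nabla\widetilde U+\widetilde\bu\cdot\nabla U^*=(\nu\Delta\widetilde\omega+\p_1\widetilde\theta,\,-\widetilde u_2)+\widetilde F.
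\]
Take the inner product with $\widetilde U$ in $L^2(\Omega)$. The term $\bu\cdot\nabla\widetilde U$ drops out, and $\langle\p_1\widetilde\theta,\widetilde\omega\rangle\le\nu\|\p_1\widetilde\omega\|_{L^2}^2+\nu^{-1}\|\widetilde\theta\|_{L^2}^2$. Since $\|\widetilde\bu\|_{L^2}\ls\|\widetilde\omega\|_{L^2}$, it follows that
\begin{equation}\label{diff}
\frac{\rm d}{{\rm d}t}\|\widetilde U\|_{L^2}^2\ls\bigl(1+\|\nabla U^*\|_{L^\infty}\bigr)\|\widetilde U\|_{L^2}^2+\|\widetilde F\|_{L^2}^2.
\end{equation}
With $F=F^*=0$, Gronwall's lemma gives uniqueness.

For existence, let $U_R$ be the solution of \eqref{lin}, \eqref{approx}. By Lemma \ref{boot} it is bounded in $H^m\times H^{m+1}$ on $[0,T]$, uniformly in $R$. It solves \eqref{main} up to the error $(I-P_R)(\bu_R\cdot\nabla U_R)$, which is therefore $O(R^{-1})$ in $L^2$, and $U_R(0)\to(\omega_0,\theta_0)$ in $L^2$. By \eqref{diff}, $U_R$ converges as $R\to\infty$ in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^{m-1})$. The limit $(\omega,\theta)$ is odd, solves \eqref{main}--\eqref{data} classically, satisfies \eqref{rates}, and is bounded in $H^m\times H^{m+1}$ on $[0,T]$.

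It remains to check continuity in time at the top order. The vorticity solves a heat equation with datum in $H^m$ and source in $L^\infty(0,T;H^{m-1})$, so $\omega\in C([0,T];H^m)$. For $|\alpha|=m+1$, \eqref{comm} and \eqref{biot} show that $(\p_t+\bu\cdot\nabla)\p^\alpha\theta\in L^\infty(0,T;L^2)$. Integration along the measure preserving flow of the Lipschitz field $\bu$ gives $\p^\alpha\theta\in C([0,T];L^2)$. As $T$ was arbitrary, the theorem is proved. \qed

\section{Conclusions}

The proof rests on two facts. The linearized system keeps all the rates \eqref{rates} under a forcing that decays faster than $t^{-5/4}$, and those rates make the nonlinear term decay like $t^{-3/2}$ in a low norm. The gap between the two exponents pays for the loss of four derivatives. This is the only source of the condition $m>26$, which we have not tried to optimize. The reflection in Section 2 depends on the slip conditions, and the Fourier argument on the constant background gradient. No-slip walls and general increasing profiles are therefore not covered by this proof.

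\end{document}
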